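\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mk}{\mathsf{k}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\rs}{\sqrt{\hat s}}

\title{Spin Correlations and Lepton Signatures of\\
Baryon and Lepton Number Violating Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the complete leading-order amplitude for electroweak
instanton-induced baryon and lepton number violation with $n$ gauge
bosons, including the orientation integral and the spin correlations
that event generators omit. It can be computed in $O(n^2)$ operations,
and its inclusive distributions reduce to one-dimensional integrals.
We prove that, for every $n$, a W boson of energy $E$ and momentum $k$
has mean helicity at least $4Ek/(4E^2-m_W^2)$. Positive decay leptons
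are therefore much harder than negative ones. As a result, the number
of events needed to separate the signal from B and L conserving
multi-W production falls with $n$, whereas for lepton counting it
grows. At the leading-order multiplicity for 18~TeV, a parton-level
estimate with allowances for detector cuts gives about 30 events using
one lepton flavour. The best earlier figure for the same hypothesis
test is about 1100. For $n=30$ we find 60--100 events instead of
200--450. The polarisation also biases simple lepton counting, and we
give a weight that removes the bias due to an energy threshold exactly.
\end{abstract}

\section{Introduction}

In the Standard Model, baryon and lepton number are conserved only in
perturbation theory. Electroweak instantons~\cite{th} induce the baryon
and lepton number violating (BLNV) process
\begin{equation}\label{eq:proc}
q+q\to 7\,\bar q+3\,\bar l+n\,\mathrm{W(Z)} ,
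\end{equation}
whose leading-order cross section grows rapidly with energy and is
dominated by large $n$~\cite{ri,es}. Semiclassical calculations
indicate that the rate stays exponentially small~\cite{be}. This has
been disputed~\cite{tw}, and the process is being searched for at the
LHC~\cite{cms}. We do not address the rate. We ask how many multi-W
events would be needed, if any were found, to show that
(\ref{eq:proc}) is among them.

The standard answer is due to Gibbs, Ringwald, Webber and
Zadrozny~\cite{grwz}. They compared an equal mixture of BLNV and B and
L conserving multi-W events with the latter alone. For 95\% confidence
with one lepton flavour, they needed 660--2700 events when counting
leptons. Using the sign of the most energetic lepton, an idea of Farrar
and Meng~\cite{fm}, they needed 145--1375. In both methods the signal
is the single primary antilepton of the chosen flavour, and the boson
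decays are noise.

Their generator~\cite{gw} fills phase space uniformly. The reason is
that the integral over instanton orientations produces $(2n+11)!!$
terms, which was regarded as prohibitive~\cite{grwz,gi}. Later studies
omit the bosons~\cite{el}, use the same generator~\cite{rsw}, or again
assume flat phase space~\cite{pps}. Ref.~\cite{pps} leaves the
separation from the multi-W background for future work, and we know of
no improvement on the figures above.

In this paper we do the orientation integral exactly. We find that the
bosons are strongly polarised, so that every leptonic W decay adds to
the signal.

The paper is organised as follows. The rest of this section gives the
amplitude and describes related work. In Sect.~\ref{sec:model} we
evaluate the amplitude and derive the inclusive distributions, the
polarisation bound and the limit of high multiplicity.
Sect.~\ref{sec:res} contains the lepton signatures and the numbers of
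events. Our conclusions are in Sect.~\ref{sec:conc}, and the limit is
justified in an appendix. All results are analytical; no simulation has
been performed.

\subsection{The instanton-induced amplitude}

We take the three gauge bosons to have a common mass $m=m_W$, and
neglect their widths and all fermion masses. Higgs bosons are rare at
leading order and we omit them, as in~\cite{pps}.

To a four-momentum $(E,\mathbf k)$ we associate the matrix
$\mk=E+\mathbf k\cdot\boldsymbol\sigma$, and we write $k=|\mathbf k|$.
Let $D^j$ be the $2j$-th symmetric power of a $2\times2$ matrix, which
on SU(2) is the spin-$j$ representation. Up to complex conjugation, the
leading-order amplitude~\cite{ri,es,gi} is
\begin{equation}\label{eq:amp}
\mathcal A=C_n\int_{\mathrm{SU(2)}}dU\prod_a
\langle t_a|D^{j_a}(U)|\chi_a\rangle ,\qquad
|\chi_a\rangle=D^{j_a}(\mk_a^{1/2})\,|s_a\rangle .
\end{equation}
The product runs over twelve fermions ($j=\frac12$) and $n$ bosons
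($j=1$), with spin states $s_a$ and weak isospin components $t_a$.
The measure is normalised to one, and the constant $C_n$ contains the
integral over the instanton size. For a massless antifermion, $\chi$ is
a spinor $\lambda$ with $\lambda\lambda^\dagger=\mk$. By crossing, an
incoming quark enters through the spinor of its momentum, with its
isospin reversed.

To see that (\ref{eq:amp}) is the usual expression, recall that each
boson contributes the rotated pole residue
$\bar\eta^b_{\mu\nu}\epsilon_\mu k_\nu$ of the instanton field. In
Minkowski space this is the three-vector
$E\boldsymbol\epsilon-\epsilon^0\mathbf k\pm i\,\mathbf
k\times\boldsymbol\epsilon$. It multiplies the three helicity states by
$E+k$, $m$ and $E-k$, which are the eigenvalues of $D^1(\mk^{1/2})$.

Which helicity receives $E+k$ is fixed by symmetry. The instanton is
invariant under a Euclidean rotation combined with the isospin rotation
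given by one of its two SU(2) factors. The fermion zero mode is unique,
so it is invariant too. The boson and fermion residues therefore carry
spinor indices of the same SU(2) factor. The outgoing antifermions have
helicity $+\frac12$, so $E+k$ belongs to helicity $+1$.

If the integrand is squared and summed over spins and charges at fixed
$U$, each particle gives $\tr D^j(\mk)$, that is $2E$ or $4E^2-m^2$.
These are the factors in the cross section formula
of~\cite{ri,es,grwz}.

\subsection{Related work}

The link between self-duality and helicity for massless fields is
old~\cite{di}. Sphaleron decay is known to leave a helical magnetic
field, right-handed when antibaryons are produced~\cite{hel}, which
agrees with the sign found above. It also yields mostly transverse
bosons~\cite{mv}. The picture of the final state at large $n$ as
independent emission from a classical field goes back to~\cite{krt}.
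That W polarisation separates the $l^+$ and $l^-$ spectra is familiar
from W plus jet production~\cite{pol}.

Several of our tools are also known: chiral spinors for massive
particles~\cite{ahh}, Gaussian evaluation of SU(2)
integrals~\cite{lqg}, fast evaluation of low-rank permanents~\cite{ba},
isospin projection by characters~\cite{ce}, and the Laplace transform
of phase space~\cite{bk}. To our knowledge they have not been used to
obtain the exact distributions of (\ref{eq:amp}), nor has the boson
polarisation been used as a collider signature of BLNV.

\section{Modelling the final state}\label{sec:model}

\subsection{The complete matrix element}

Consider a boson at rest that decays into two massless fermions, with
the daughter of helicity $+\frac12$ moving along $\mathbf n^*$. By
angular momentum conservation, the decay projects the boson spin onto
the state $\xi\otimes\xi$, where $\xi$ is the unit spinor along
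$\mathbf n^*$. The spinor of this daughter is $\sqrt m\,\xi$, and the
boost $(\mk/m)^{1/2}$ takes it to $\lambda=\mk^{1/2}\xi$. The coherent
sum over the boson spin in (\ref{eq:amp}) therefore amounts, up to a
constant, to setting
\begin{equation}\label{eq:ll}
\chi=\lambda\otimes\lambda .
\end{equation}
The amplitude depends only on the daughter of positive helicity. For
$W^\pm$ this is the antifermion: the $l^+$ in $W^+\to l^+\nu$, but the
$\bar\nu$ in $W^-\to l^-\bar\nu$. For a Z the two helicity assignments
add incoherently.

With (\ref{eq:ll}), a boson with $t=+1,0,-1$ contributes
\[
(U\lambda)_1^2,\qquad \sqrt2\,(U\lambda)_1(U\lambda)_2,\qquad
(U\lambda)_2^2
\]
respectively. A fermion contributes $(U\lambda)_1$ or $(U\lambda)_2$.
The integral vanishes unless there are equally many factors of each
kind, namely $d=n+6$. This is charge conservation. Call the spinors in
the factors of the first kind $\lambda_1,\dots,\lambda_d$, and the
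others $\mu_1,\dots,\mu_d$. If $(a,b)$ is the first row of $U$, then
\[
(U\lambda)_1=a\lambda^1+b\lambda^2,\qquad
(U\mu)_2=\bar a\mu^2-\bar b\mu^1 .
\]

The integrand is homogeneous of degree $2d$. We may thus replace the
uniform distribution on $|a|^2+|b|^2=1$ by independent standard complex
Gaussians, provided we divide by $\av{(|a|^2+|b|^2)^d}=(d+1)!$. Wick's
theorem then gives a permanent,
\begin{equation}\label{eq:per}
\mathcal A\propto\frac{2^{n_0/2}}{(d+1)!}\,
\mathrm{per}\left(\lambda_i^1\mu_j^2-\lambda_i^2\mu_j^1\right)
=\frac{2^{n_0/2}}{(d+1)!}\sum_{r=0}^d r!\,(d-r)!\;\alpha_r\gamma_r ,
\end{equation}
where $n_0$ is the number of neutral bosons and
\[
\prod_{i=1}^d(\lambda_i^1\tau+\lambda_i^2)=\sum_r\alpha_r\tau^r,\qquad
\prod_{j=1}^d(\mu_j^2\tau-\mu_j^1)=\sum_r\gamma_r\tau^r .
\]
The second form in (\ref{eq:per}) follows from
$\av{a^r\bar a^{r'}}=r!\,\delta_{rr'}$. Multiplying out the two
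polynomials takes $O(n^2)$ operations. This is the whole cost of the
exact amplitude, with all spin and charge correlations.

\subsection{Inclusive distributions}

Let $R$ be a set of unobserved outgoing particles, with total momentum
$Q$ and invariant mass $M$. Summing over their spins and momenta gives
the positive operator
\begin{equation}
G_R(Q)=\int\prod_{a\in R}\frac{d^3k_a}{2E_a}\,
\delta^4\Big(Q-\sum_{a\in R}k_a\Big)\bigotimes_{a\in R}D^{j_a}(\mk_a) .
\end{equation}
Suppose that spin $j$ occurs $N_j$ times in the tensor product. In the
rest frame of $Q$, $G_R$ commutes with rotations. By Schur's lemma and
covariance under $\mk\to L\mk L^\dagger$, its spin-$j$ block in any
frame is $g_j(M)\otimes D^j(\mQ/M)$, where $g_j$ is an $N_j\times N_j$
matrix.

We find $g_j$ by a Laplace transform. For one particle of rapidity
$\varrho$, $\tr D^j(\mk)=m^{2j}\sinh[(2j+1)\varrho]/\sinh\varrho$.
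Together with rotational invariance this gives
\begin{equation}\label{eq:phi}
\int\frac{d^3k}{2E}\,e^{-\beta E}D^j(\mk)=\phi_j(\beta)\,\mathbf 1,
\qquad
\phi_j(\beta)=\frac{2\pi m^{2j+1}}{\beta}K_{2j+1}(m\beta) ,
\end{equation}
with $\phi_{1/2}=4\pi/\beta^3$ for a massless fermion. The transform of
$G_R$ is therefore the identity times
$\Phi_R=\prod_{a\in R}\phi_{j_a}$. Applying (\ref{eq:phi}) to $Q$
itself, we obtain
\[
\int dM^2\,g_j(M)\,\frac{2\pi M}{\beta}K_{2j+1}(M\beta)
=\Phi_R(\beta)\,\mathbf 1 .
\]
The $K$-transform is invertible~\cite{er}. Hence $g_j=c_j\mathbf 1$,
where
\begin{equation}\label{eq:c}
c_j(M)=\frac{1}{4\pi^2iM}\int_{c-i\infty}^{c+i\infty}d\beta\,
\beta^2I_{2j+1}(M\beta)\,\Phi_R(\beta) ,\qquad c>0 .
\end{equation}
For very small $R$ the integral is understood as a distribution. Since
$G_R$ is positive, $c_j\ge0$ whenever $N_j\neq0$. Eq.~(\ref{eq:c})
extends the usual phase-space formula~\cite{bk,grwz}, which has $I_1$
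and $K_1$ throughout.

Now let $S$ be the set of observed particles. Let $f(U)$ be the product
of the factors in (\ref{eq:amp}) for $S$ and the two incoming quarks.
The sum over the charges in $R$ is a trace over the tensor product, so
\begin{equation}\label{eq:inc}
d\sigma_S\propto\sum_jN_j\,c_j(M)\,
\tr\!\left[F_j\,D^j(\mQ/M)\,F_j^\dagger\right]
\prod_{a\in S}\frac{d^3k_a}{2E_a},\qquad
F_j=\int dU f(U)D^j(U) .
\end{equation}
This is exact for all $n$, and every term is non-negative. For empty
$S$ it gives the cross section at fixed $n$.

The ratio of (\ref{eq:inc}) for $S\cup\{a\}$ and for $S$ is the
conditional distribution of particle $a$. Unweighted events can
therefore be built one particle at a time. Charge conservation leaves
one non-zero row in each $F_j$, so only $O(n^2)$ numbers need be kept,
and they are updated with Clebsch--Gordan coefficients.

\subsection{Boson polarisation}

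We work in the parton centre-of-mass frame. Let $f_h$ be the
probability that a given boson, of given charge and energy $E$, has
helicity $h$. We shall show that for every multiplicity, collision
energy and pair of incoming flavours,
\begin{equation}\label{eq:bound}
f_+\ge\kappa f_0,\qquad f_0\ge\kappa f_-,\qquad
\kappa=\frac{(E+k)^2}{m^2} .
\end{equation}

The integral in (\ref{eq:amp}) projects onto SU(2) singlets. Fix all
charges and contract with the two incoming spinors. The amplitude
becomes the overlap of $\bigotimes\chi_a$, taken over outgoing
particles, with a vector $\Psi$ that contains only total spins $J=0$
and $1$. Energy and helicity are invariant under rotations. We may
therefore put the boson on the $+z$ axis and replace
$|\Psi\rangle\langle\Psi|$ by its average $\rho$ over rotations.

Let $R$ consist of all the other outgoing particles. It recoils along
$-z$, so $D^j(\mQ/M)$ is diagonal, with entries $\zeta^{-j_z}$ for some
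$\zeta\ge1$. The boson contributes $m^2\kappa^h$. Each $J$ occurs at
most once in $1\otimes j$, so
\begin{equation}
f_h\propto\kappa^h\sum_{J=0,1}\sum_ja_{Jj}\,g^{Jj}_h,\qquad
g_h^{Jj}=\sum_{j_z}
\big|\langle1,h;j,j_z|J,h+j_z\rangle\big|^2\,\zeta^{-j_z} .
\end{equation}
Here $a_{Jj}=c_j\,\tr(\rho\,\Pi_{Jj})/(2J+1)\ge0$, and $\Pi_{Jj}$
projects onto total spin $J$ and recoil spin $j$. There are only four
cases:
\[
\begin{array}{c|ccc}
(J,j)&g_+&g_0&g_-\\ \hline
(0,1)&\zeta/3&1/3&\zeta^{-1}/3\\
(1,0)&1&1&1\\
(1,1)&(1+\zeta)/2&(\zeta+\zeta^{-1})/2&(1+\zeta^{-1})/2\\
(1,2)&(1+3\zeta+6\zeta^2)/10&(3\zeta+4+3\zeta^{-1})/10&
(1+3\zeta^{-1}+6\zeta^{-2})/10
\end{array}
\]
In every row $g_+\ge g_0\ge g_-$ for $\zeta\ge1$. This proves
(\ref{eq:bound}). The argument did not use the equality of the boson
masses.

Multiplying the distribution $\kappa^h$ by an increasing function of
$h$ cannot lower its mean. Hence
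\begin{equation}\label{eq:h}
\av h\ \ge\ \frac{\kappa-\kappa^{-1}}{\kappa+1+\kappa^{-1}}
=\frac{4Ek}{4E^2-m^2} ,
\end{equation}
which is already $0.92$ at $E=2m$.

Let $x$ and $y$ be the energies of the daughters of positive and
negative helicity. Then $x-y=k\cos\theta^*$, where $\theta^*$ is the
decay angle, and $\av{\cos\theta^*}=\av h/2$. At fixed $E$ it follows
that
\begin{equation}\label{eq:xy}
\av{x-y}\ \ge\ \frac{2Ek^2}{4E^2-m^2}\ \ge\ \frac{E-m}{2} .
\end{equation}
An $l^+$ from W decay has energy $x$, while an $l^-$ has energy $y$.

\subsection{Final states at high multiplicity}

Let $n\to\infty$ with $\rs/n>m$ fixed. We show in the appendix that,
for any fixed number of observed particles, (\ref{eq:inc}) converges
together with its moments to
\begin{equation}\label{eq:lim}
dP\propto\int dU\,|f(U)|^2\prod_{a\in S}e^{-E_a/T}\frac{d^3k_a}{2E_a} .
\end{equation}
The temperature $T$ is fixed by
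\begin{equation}\label{eq:T}
\rs=(4n+30)\,T+nm\,\frac{K_2(z)}{K_3(z)},\qquad z=\frac mT .
\end{equation}

For a massless momentum $\mathbf p$ we have
$|(U\lambda)_{1,2}|^2=|\mathbf p|\pm\mathbf u\cdot\mathbf p$, where
$\mathbf u$ is a unit vector that depends only on $U$. Each event thus
has an axis $\mathbf u$, and given that axis the particles are
independent. The phase space of a decayed boson is proportional to
$dx\,dy\,d\Omega\,d\psi$ on $4xy>m^2$. Here $\Omega$ is the direction
of the positive-helicity daughter, and $\psi$ is the azimuth of the
other daughter about it. If $\vartheta$ is the angle to $\mathbf u$,
then
\begin{align}
W^\pm:\quad&dP\propto x^2e^{-(x+y)/T}\,(1\pm\cos\vartheta)^2\,
\Theta(4xy-m^2)\,dx\,dy\,d\Omega\,d\psi ,\label{eq:W}\\
\text{primary }l^+:\quad&dP\propto
E^2e^{-E/T}\,(1+\cos\vartheta)\,dE\,d\Omega .\label{eq:prim}
\end{align}
For a neutral boson the angular factor is $2\sin^2\vartheta$. Each
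boson charge has probability $\frac13$, and a primary antilepton is
charged with probability $\frac12$. The incoming quarks weight the axis
by $1-u_z^2$ for $uu$ and $dd$, and by $(1\pm u_z)^2$ for $ud$, with
the beams along $z$.

The substitution $x\to x/a$, $y\to ay$ preserves $dx\,dy$ and the
region $4xy>m^2$. The integral of $x^2e^{-(ax+y/a)/T}$ over this region
is therefore proportional to $a^{-2}$. Differentiating at $a=1$ gives,
for any $m/T$,
\begin{equation}\label{eq:2T}
\av{E_{l^+}}-\av{E_{l^-}}=\av x-\av y=2T .
\end{equation}
General moments follow by integrating over one variable and writing the
other as $(m/2)e^v$:
\begin{equation}\label{eq:mom}
\av{x^s}=\Big(\frac m2\Big)^s\frac{K_{3+s}}{K_3},\qquad
\av{y^s}=\Big(\frac m2\Big)^s\,
\frac{K_{s-1}+4K_s/z+8K_{s+1}/z^2}{K_3} ,
\end{equation}
with all Bessel functions evaluated at $z$. For a primary antilepton
$\av{E^s}=T^s\,\Gamma(3+s)/2$.

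Individual events are far from isotropic in charge. By (\ref{eq:W}) and
the addition theorem, the angle $\omega$ between two positive leptons
from W decay has the distribution
\begin{equation}\label{eq:dip}
1+\tfrac34P_1(\cos\omega)+\tfrac1{20}P_2(\cos\omega) .
\end{equation}
Thus $\av{\cos\omega}=\frac14$, however large $n$ is.

\subsection{Backgrounds}

We keep the background of~\cite{grwz}, $qq\to qq+n\,$W(Z), with
unpolarised bosons in flat phase space. The same limit applies with all
$j_a=0$. The leptons are isotropic, and both charges have the spectrum
$\exp[-(E+m^2/4E)/T']$. With $z'=m/T'$,
\begin{equation}\label{eq:bg}
\rs=(2n+4)\,T'+nm\,\frac{K_0(z')}{K_1(z')},\qquad
\av{E^s}_0=\Big(\frac m2\Big)^s\frac{K_{1+s}(z')}{K_1(z')} .
\end{equation}

\section{Results}\label{sec:res}

\subsection{Lepton signatures}

For one lepton flavour, consider the sum over the leptons in an event
\begin{equation}
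X=\sum_lq_l\,w(p_{T,l}) ,
\end{equation}
where $q_l=\pm1$ is the charge and $w$ is a weight. This is invariant
under boosts along the beam. For $w=1$ it is, up to sign, the lepton
number difference $D_l$ of~\cite{grwz}. We propose $w=p_T$.

Let $B=0.11$ be the leptonic branching ratio per flavour, and let
$\nu=Bn/3$ be the mean number of W decay leptons of each sign. The mean
of $X$ in signal events, and its variance in background events, are
\begin{equation}\label{eq:ms}
\Delta=\nu\left(\av w_+-\av w_-\right)+\tfrac12\av w_{\rm prim},\qquad
\sigma^2=2\nu\av{w^2}_0 .
\end{equation}
We keep the primary term, although it is of relative order $1/n$,
because the $1/n$ corrections to the W term carry an extra factor $B$.

For isotropic leptons, $\av{p_T^s}/\av{E^s}$ equals $0.874$, $\pi/4$
and $2/3$ for $s=\frac12$, $1$ and $2$. With $w=p_T$,
Eqs.~(\ref{eq:2T}) and (\ref{eq:bg}) then give
\begin{equation}\label{eq:main}
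\Delta=\frac\pi4\,T\Big(2\nu+\frac32\Big),\qquad
\sigma^2=\frac{\nu m^2}{3}\,\frac{K_3(z')}{K_1(z')} .
\end{equation}

The anisotropy of the signal has little effect. We have
$\frac34(1\pm\cos\vartheta)^2=1\pm\frac32P_1+\frac12P_2$, and the mean
of $P_2(\cos\theta)$ with weight $\sin\theta\,d\Omega$ is $-\frac18$.
At fixed $\mathbf u$, therefore,
\begin{equation}\label{eq:an}
\av{p_T}_+-\av{p_T}_-=\frac\pi4\Big[2T-\frac{P_2(u_z)}{16}
\av{x-yP_2(\cos\alpha)}\Big] ,
\end{equation}
where $\alpha$ is the opening angle of the decay. The last average is
positive and at most the mean boson energy $\av{E_W}$. The mean of
$P_2(u_z)$ is $-\frac15$ for $uu$ and $dd$, and $\frac1{10}$ for $ud$.
The mean of the bracket is thus at least $2T-\av{E_W}/160$. In the
cases below $\av{E_W}<6T$, so the loss is under 2\%.

Lepton counting has $\Delta^2/\sigma^2=1/(8\nu)$, which decreases as
$1/n$. For $w=p_T$ the same ratio increases in proportion to $n$, at
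fixed energy per boson.

In fact a single event is enough in the limit. Since (\ref{eq:lim})
holds for any number of particles, every moment of $X/\nu$ in signal
events tends to that of the bounded function (\ref{eq:an}) of the
random axis. Hence $X/\nu$ converges to that function in distribution.
The function is bounded away from zero if $\av{E_W}<32T$. In background
events $X/\nu\to0$ in probability. A cut on $X$ then classifies
individual events with an error probability that tends to zero.

\subsection{Numbers of events}

As in~\cite{grwz}, we test an equal mixture of signal and background
against background alone. The mean of $X$ shifts by $\Delta/2$. In the
Gaussian approximation, the total number of events for an expected 95\%
confidence level is
\begin{equation}\label{eq:N}
N=\left(2\times1.96\,\sigma/\Delta\right)^2 .
\end{equation}

We take the 17 and 40~TeV cases of~\cite{grwz}, with $\rs$ at
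threshold. Case (b) has the leading-order multiplicity, which we infer
to be $n\simeq100$ from the 7.7 primary photons quoted there. Their
200~TeV case has the same threshold and multiplicity as case (a).
Table~\ref{tab:par} gives the solutions of (\ref{eq:T}) and
(\ref{eq:bg}) and the values of (\ref{eq:main}).

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|}\hline
Case&$\rs$ (TeV)&$n$&$T$&$T'$&$\av{p_T}_0$&$\Delta$&$\sigma$\\ \hline
17    &5 &30 &24.9&48.5&62.9&72.4&117\\
40 (a)&18&30 &117 &264 &222 &341 &470\\
40 (b)&18&100&33.6&58.4&69.8&233 &242\\ \hline
\end{tabular}
\caption{Parameters for $m=80.4$~GeV. The last five columns are in GeV;
$\Delta$ and $\sigma$ refer to $w=p_T$.}\label{tab:par}
\end{table}

The first three columns of Table~\ref{tab:N} give $N$ for ideal
acceptance. The third uses $w=\sqrt{p_T}-c$, which is less affected by
the hard tail of the background. Let $V$ be the background variance of
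$\sqrt{p_T}$, and let $\Delta_c$ be the value of $\Delta$ at
$c=\av{\sqrt{p_T}}_0$. Optimising over $c$ gives
$\Delta^2/\sigma^2=\Delta_c^2/(2\nu V)+1/(8\nu)$. In GeV units,
Eqs.~(\ref{eq:mom}) and (\ref{eq:bg}) yield $(\Delta_c,V)=(2.81,7.8)$,
$(9.09,46.6)$ and $(12.4,9.4)$ in the three cases.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
&\multicolumn{3}{c|}{Ideal acceptance}&With allowances&
\multicolumn{2}{c|}{Ref.~\cite{grwz}}\\ \cline{2-7}
Case&$w=1$&$p_T$&$\sqrt{p_T}-c$&$p_T$&Counting&Hardest lepton\\ \hline
17    &135&40&27&104&660 &285 (450)\\
40 (a)&135&29&17&64 &670 &145 (200)\\
40 (b)&451&17&7 &29 &2570&1130 (1100)\\ \hline
\end{tabular}
\caption{Events needed for 95\% confidence with one lepton flavour.
For Ref.~\cite{grwz} we quote the better flavour. The numbers in
brackets result from applying (\ref{eq:N}) to the percentages in its
Table~6.}\label{tab:N}
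\end{table}

To compare with the full simulation of~\cite{grwz} we make the
following allowances, each of which increases $N$.
\begin{itemize}
\item We reduce $\Delta$ by 5\%, for the anisotropy and for the cuts
$p_T>10$~GeV and $|\eta|<3$. The weight $p_T$ suppresses the leptons
that fail these cuts. For example, at the largest possible rapidity of
the parton system, $\ln(17/5)$, less than 1\% of an isotropic $p_T$
flow lies beyond $|\eta|=3$.
\item We subtract $0.11\av w_0$ from $\Delta$ for the net charge of the
background. This is the largest background value of $|\av{D_l}|$
in~\cite{grwz}. We take no credit for the same effect in the signal.
\item We subtract a further $1.5B\av w_0$ for the $W^-$ bosons from an
average of 1.5 primary $\bar t$ quarks. Where $\bar t$ production is
suppressed, charge conservation requires the same excess of $W^-$.
\item We multiply $\sigma^2$ by $1.24$ for Z decays. There are
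$0.24\,\nu$ pairs $Z\to l^+l^-$ per event, and each adds
$(p_{T1}-p_{T2})^2\le p_{T1}^2+p_{T2}^2$.
\item We divide $N$ by the identification efficiency of $0.95$.
\end{itemize}
As a check, we apply the same allowances to $w=1$, where Z pairs
cancel. This gives $N\simeq890$ for $n=30$ and $N\simeq3000$ for
$n=100$. The full simulation gave 660--890 and 2570--2700.

The fourth column of Table~\ref{tab:N} gives the result for $w=p_T$.
With the same statistical convention, it improves on the best method
of~\cite{grwz} by a factor of 3 to 4 for $n=30$. At the leading-order
multiplicity the factor is almost 40. Using both electrons and muons
halves our numbers, to between 15 and 52 events.

These numbers are parton-level estimates based on the large-$n$
spectra. They do not include showers, lepton isolation, or leptons from
$\tau$, charm and bottom decays.

\subsection{Lepton counting with polarised bosons}

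The test above is model dependent, as are the momentum-based tests
of~\cite{grwz}. Since $X$ is odd under CP, no CP-symmetric background
contributes to its mean. However, an L conserving mechanism that
polarised the bosons in the same way would imitate most of the signal.
A direct count of leptons is therefore still useful as a confirmation.

Polarisation biases that count. For the same boson spin state, the
rest-frame distributions of $l^+$ from $W^+$ and of $l^-$ from $W^-$
differ by $(3/4\pi)\av{\mathbf S}\cdot\mathbf n^*$, where $\mathbf n^*$
is the lepton direction. For a weight that depends on the lepton
energy, it follows that
\begin{equation}\label{eq:bias}
\av w_+-\av w_-=\frac32\av h\int_{-1}^1dc\;c\;
w\Big(\frac{E+kc}2\Big) .
\end{equation}
A unit step at energy $E_i$ contributes $\frac34\av h(1-c_i^2)$, with
$c_i=(2E_i-E)/k$, if $|c_i|<1$. Otherwise it contributes nothing. For
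$E=170$~GeV and a threshold of 30~GeV, the acceptances of $l^+$ and
$l^-$ differ by at least $0.32$. The resulting excess of $l^+$ is
proportional to $n$, and has the same sign as true lepton number
violation.

The bias can be removed. For a threshold $E_0<m/2$, put $E_1=m^2/4E_0$
and
\begin{equation}\label{eq:blind}
w(E_l)=\begin{cases}
0,&E_l<E_0,\\
w_0=(1-4E_0^2/m^2)^{-1},&E_0\le E_l<E_1,\\
1,&E_l\ge E_1 .
\end{cases}
\end{equation}
For both steps, $1-c_i^2=4E_i(E-E_0-E_1)/k^2$. If $E\le E_0+E_1$,
neither step contributes. Otherwise their sum is proportional to
$w_0E_0+(1-w_0)E_1$, which is zero. Thus (\ref{eq:bias}) vanishes for
every boson momentum and spin state.

With full angular coverage and this weight, W decays drop out of the
mean count whenever $W^+$ and $W^-$ are produced with the same
distributions of energy and helicity. For the signal this holds in the
limit (\ref{eq:W}).

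\section{Conclusions}\label{sec:conc}

The orientation integral is no obstacle to using the leading-order
instanton matrix element. The amplitude with all decays is given by
(\ref{eq:per}), and its inclusive distributions by (\ref{eq:inc}).
These formulae and the polarisation bound (\ref{eq:bound}) are exact at
every multiplicity.

The final state differs from that of existing generators in two ways
that survive at large $n$. Positive leptons from W decay carry $2T$
more energy on average than negative ones, and like charges cluster in
angle. The first effect turns the boson decays from noise into signal.
We estimate that tens of events, rather than hundreds or thousands,
would separate BLNV from the multi-W background of~\cite{grwz}. The
same effect biases lepton counting above a threshold, and the weight
(\ref{eq:blind}) corrects this. We have not reduced the sample needed
for a model-independent count of lepton number, nor revisited the
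direct detection of baryon number violation.

The main uncertainty is the amplitude itself. Leading order is
controlled only well below the sphaleron energy, and at higher energies
it is a model. If higher orders dilute the polarisation, the W term in
(\ref{eq:main}) is reduced in proportion. Resolving the two transverse
helicities in calculations of sphaleron decay such as~\cite{mv} would
provide an independent test.

\section*{Appendix A - The limit of high multiplicity}

Let $\Phi=\phi_1^n\phi_{1/2}^{10}$. Eq.~(\ref{eq:T}) states that
$\bar\beta=1/T$ is the real saddle point of $e^{\beta\rs}\Phi(\beta)$.
It has a finite positive limit when $\rs/n>m$ is fixed. If $S$ contains
a fixed number $r$ of particles, $f$ is a polynomial of bounded degree,
so a fixed finite set of $j$ contributes to (\ref{eq:inc}). We consider
the factors in turn.

In (\ref{eq:c}) we take the contour $\mathrm{Re}\,\beta=\bar\beta$ and
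write $\Phi_R=\Phi/\prod_{a\in S}\phi_{j_a}$. Since $M\ge(n-r)m$, we
have uniformly on the contour
\[
I_{2j+1}(M\beta)=\frac{e^{M\beta}}{\sqrt{2\pi M\beta}}\,[1+O(1/n)] .
\]
The function $\phi_1$ is the Laplace transform of a positive density.
Its modulus on the contour therefore has a strict, quadratic maximum at
$\bar\beta$, and by (\ref{eq:phi}) it decays as $|\beta|^{-3/2}$. At
fixed $\rs-M$, Laplace's method gives
\begin{equation}\label{eq:cl}
c_j(M)=\mathcal C\,e^{-\bar\beta(\rs-M)}\,[1+O(1/n)] ,
\end{equation}
where $\mathcal C$ is independent of $j$ and $M$. Taking the modulus of
the integrand shows that a constant times
$\mathcal C\,e^{-\bar\beta(\rs-M)}$ bounds $c_j$ for all allowed $M$.

For fixed observed momenta, $\rs-M=\sum_SE_a+O(1/n)$ and
$D^j(\mQ/M)=\mathbf 1+O(1/n)$. For arbitrary momenta,
$\rs-M\ge\sum_SE_a$, and $D^j(\mQ/M)$ is bounded because
$Q^0/M\le\rs/[(n-r)m]$.

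The multiplicities are
\[
N_j=\int dU\,\tr D^j(U)\prod_{a\in R}\tr D^{j_a}(U) .
\]
The modulus of $\tr D^1(U)$ reaches its maximum only at $U=\pm1$.
Laplace's method gives $N_j=(2j+1)\,\mathcal N\,[1+O(1/n)]$, with
$\mathcal N$ independent of $j$. This holds for integer or half-integer
$j$, according to the number of fermions in $R$. For the other values
both $N_j$ and $F_j$ vanish.

Inserting these results into (\ref{eq:inc}) and using the Peter--Weyl
identity
\[
\sum_j(2j+1)\,\tr F_jF_j^\dagger=\int dU\,|f(U)|^2 ,
\]
we obtain (\ref{eq:lim}) pointwise. By the bounds above, the exact
density is at most a constant times an expression of the same form,
which decays exponentially. Dominated convergence then applies to the
normalisation and to all polynomially bounded observables.

As a check at finite $n$, take $m\to0$ and an incoming pair with $J=0$.
For one observed boson only $j=1$ contributes. By scaling,
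$c_1\propto M^{4n+22}$, and the trace in (\ref{eq:inc}) is proportional
to $x^2/M^2$. Since $M^2=\hat s-2\rs\,(x+y)$, the exact distribution is
\[
dP\propto x^2\left[1-2(x+y)/\rs\,\right]^{2n+10}dx\,dy .
\]
It gives $\av x=3\rs/(4n+30)$ and $\av y=\rs/(4n+30)$. In this case
(\ref{eq:T}) and (\ref{eq:2T}) hold with no correction for every $n$.

\end{document}
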